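\documentclass[a4paper,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\av}[1]{[#1]}
\DeclareMathOperator{\tr}{tr}

\title[Born--Oppenheimer energies at collisions of nuclei]{Complete expansions of
Born--Oppenheimer energies at collisions of nuclei}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the discrete electronic energy levels of a molecule, with any number of
electrons, have complete asymptotic expansions at every collision of nuclei. The
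expansions involve the internuclear distance $R$ through integer powers and $\log R$,
and they can be differentiated term by term. This establishes the united atom
expansion to all orders for many-electron molecules.

We also compute the first logarithmic terms. If the density of the united atom does not
vanish at the nucleus, the first logarithm is $R^5\log R$ for linear molecules and
$R^4\log R$ for all others. In particular, the electronic ground state energy of the
hydrogen molecule is of class $C^4$, and not $C^5$, up to $R=0$.
\end{abstract}

\maketitle

\section{Introduction}

The Born--Oppenheimer energy surfaces of a molecule are the eigenvalues of its
electronic Schr\"odinger operator, seen as functions of the positions of the nuclei.
They determine the forces between atoms, and they are the basic input of molecular
spectroscopy and of collision theory. As long as the nuclei are distinct, simple
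discrete eigenvalues are real analytic \cite{Hunziker}. When two atoms move apart, the
energies have complete expansions in the inverse distance \cite{MorganSimon}. The
remaining regime is the one where the distance $R$ between some of the nuclei tends to
zero. If all of them merge, it is called the united atom limit.

Here we describe this regime to all orders, for arbitrary numbers of electrons and
nuclei and for arbitrary collisions. Regular perturbation theory does not apply, since
every derivative with respect to $R$ makes the Coulomb potential more singular. With
several electrons there is a further difficulty. The perturbation concentrates along
subspaces of the configuration space, and these meet each other and the singularities
of the electronic repulsion. At high order, any number of electrons can take part in
the collision.

The united atom expansion has a long history in quantum chemistry. Its first terms for
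many-electron molecules were studied through formal perturbation theory by Bingel
\cite{Bingel} and by Byers Brown and Power \cite{BBP}. For one electron and two nuclei
the variables separate, and Byers Brown and Steiner \cite{BBS} discovered in this case
that the energy contains a term $R^5\log R$. A rigorous analysis of $\mathrm H_2^+$ at
small distance is due to Klaus \cite{Klaus}; see \cite{CombesSeiler} for earlier
regularity results on electronic energy curves. Logarithms also occur in Friar's
expansion of hydrogenic levels in the radius of the nucleus \cite{Friar}, and in the
expansions of two-center integrals \cite{Pachucki}. For two or more electrons we know
of no earlier proof that the expansion of the energy continues to all orders, nor of a
proof that it contains a logarithm.

We approximate spectral projections by polynomials in the resolvent and expand these in
Born series. Each term is then treated as a Feynman integral, using the sector
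decomposition of Hepp \cite{Hepp}. That a single Feynman integral has an expansion in
powers and logarithms is classical, see \cite{BCM}. What is needed here is a bound on
the remainder which grows exponentially with the order of the term, at a rate that does
not depend on the order of the expansion. Such a bound allows us to pass to the limit
by interpolation. The explicit coefficients are obtained separately, by extracting a
Jastrow factor and using the regularity theorem of Fournais, Hoffmann-Ostenhof,
Hoffmann-Ostenhof and S{\o}rensen \cite{FHHS}.

The two subsections below contain some consequences of the results and our notation.
Section \ref{sec:model} presents the model. The main results, Theorems \ref{thm:main}
and \ref{thm:log}, are stated and proved in Section \ref{sec:main}. Some elementary
lemmas are collected in Appendix \ref{app}.

\subsection{Consequences of the expansions}
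Since the expansions can be differentiated, they describe the radial forces between
colliding nuclei to all orders. Our setting includes extended charge distributions, so
we also obtain the complete expansion of the levels of a nonrelativistic many-electron
atom in the radius of its nucleus. Finally, global formulas for potential curves are
often built by matching expansions at small and large distance, see, e.g.,
\cite{Turbiner}. Theorem \ref{thm:main} identifies the terms that such a formula has to
allow, and Theorem \ref{thm:log} gives the order at which a power series first fails.
All our expansions are asymptotic; we do not decide whether they converge.

\subsection{Notation}\label{sec:notation}
For $x\in\R^3$ we write $r=|x|$ and $\hat x=x/r$, and $\av{g}(r)$ is the mean of $g$
over the sphere of radius $r$. The constants $C,c>0$ never depend on the orders $n$,
$M$, $j$ used below, unless this is shown by a subscript.

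Let $d_k=\max(2k-3,0)$ and, for $M\ge1$,
\[
 \cP_M=\operatorname{span}\{R^k\log^lR:\ 0\le k<M,\ 0\le l\le d_k\}.
\]
This finite dimensional space is invariant under dilations of $R$, and its elements are
bounded on $(0,1]$. For a function $F$ on $(0,1]$ we set
\[
 \|F\|_M=\sup_{0<R\le1}|F(R)|+\inf_{P\in\cP_M}\ \sup_{0<R\le1}R^{1/2-M}|F(R)-P(R)|.
\]
If $\|F\|_M<\infty$, exactly one $P$ makes the last supremum finite. Its coefficients
are obtained from $F$ by successive limits, are linear in $F$, and are bounded by
$C_M\|F\|_M$. Hence $\|\cdot\|_M$ satisfies the triangle inequality for series and for
integrals with respect to a parameter.

A smooth scalar or matrix valued function $F$ on $(0,1]$ \emph{has a complete
expansion} if there are polynomials $p_k$ of degree at most $d_k$ such that
\begin{equation}\label{eq:exp}
 \Big|(R\partial_R)^j\Big(F(R)-\sum_{k=0}^{M-1}R^kp_k(\log R)\Big)\Big|
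 \le C_{M,j}R^{M-1/2},\qquad 0<R\le1,
\end{equation}
for all $M\ge1$ and $j\ge0$. This property is preserved by products, because
$d_k+d_l\le d_{k+l}$. By Taylor's formula at the constant $p_0$, it is also preserved
by composition with maps that are smooth near the closure of the range of $F$.

\section{The electronic Schr\"odinger operator}\label{sec:model}

We describe the nuclear charge by a finite measure space $(\Lambda,\nu)$ of total mass
$Z>0$. A \emph{configuration} is a bounded measurable map $y:\Lambda\to\R^3$, and
$\|y\|=\sup|y|$. For point nuclei, $\Lambda$ is finite, $\nu(\{\iota\})=Z_\iota$ is the
charge of the nucleus $\iota$, and $y_\iota$ is its position. The operator for $N$
electrons is
\[
 H(y)=-\tfrac12\Delta+V_y,\qquad
 V_y(x)=-\sum_{j=1}^N\int_\Lambda\frac{d\nu(\iota)}{|x_j-y_\iota|}
 +\sum_{i<j}\frac1{|x_i-x_j|},
\]
on $\cH=\bigwedge^NL^2(\R^3;\mathbb C^2)\subset L^2(\R^{3N};\mathbb C^{2^N})$. The
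nuclear repulsion is an explicit additive constant and is omitted.

By Hardy's inequality we can fix $\mu\ge1$ so that $G=(\mu-\frac12\Delta)^{-1}$
satisfies $\|V_yG\|\le1/4$ for all $y$. Thus
\[
 B_y=(H(y)+\mu)^{-1}=G(1+V_yG)^{-1}.
\]
The $L^2(\R^3)$ norm of $|x-z|^{-1}-|x-z'|^{-1}$ is $C|z-z'|^{1/2}$. Therefore
$\|(V_y-V_{y'})G\|\le C\|y-y'\|^{1/2}$, and $B_y$ is norm continuous in $y$.

Fix a configuration $y^0$, in which nuclei may coincide, and an eigenvalue $E_0$ of
$H(y^0)$ below the essential spectrum. Let $m$ be its multiplicity. By continuity, there
are $\delta_0\in(0,1)$ and a finite union $K$ of disjoint compact intervals with the
following properties for $\|y-y^0\|\le2\delta_0$. The spectrum of $B_y$ on $\cH$ lies in
$K$. One of the intervals, $K_0\subset(0,\infty)$, contains $(E_0+\mu)^{-1}$, and the
projection $P_y=1_{K_0}(B_y)$ is continuous in $y$ and has rank $m$. We denote by
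\[
 E_1(y)\le\dots\le E_m(y)
\]
the eigenvalues of $H(y)$ on the range of $P_y$. These are the levels that we study.

\section{Expansions of the energies at collisions}\label{sec:main}

A collision is described by a path $b+Ra$, where some values of $b$ coincide. We assume
that, for some $0<\delta\le\delta_0$,
\begin{equation}\label{eq:ab}
 \|b-y^0\|\le\delta_0,\qquad \|a\|\le\delta,\qquad
 |b_\iota-b_{\iota'}|\ge4\delta\quad\text{whenever }b_\iota\ne b_{\iota'}.
\end{equation}
If $b=y^0$ takes finitely many values, this holds for any bounded $a$ after a rescaling
of $R$. Several groups of nuclei may collide at once, in the presence of others that do
not collide.

\begin{theorem}\label{thm:main}
If $\delta_0$ is small enough, there is a Hermitian $m\times m$ matrix $h(y)$,
continuous on $\|y-y^0\|\le2\delta_0$ and with eigenvalues $E_1(y),\dots,E_m(y)$, such
that
\[
 R\mapsto h(b+Ra)
\]
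has a complete expansion \eqref{eq:exp} whenever \eqref{eq:ab} holds. The constants
$C_{M,j}$ are independent of $a$, $b$ and $\delta$.
\end{theorem}

In particular, the sum of the $m$ levels has a complete expansion. So does each level
if $m=1$, or if the degeneracy is only due to spin. The uniformity in $\delta$ covers
nested collisions: the small parameter is the size of the colliding groups divided by
the distance between the groups. For levels that split, we have the following.

\begin{corollary}\label{cor:levels}
Under \eqref{eq:ab}, there are real algebraic functions $e_{\alpha,k}$, defined near
$-\infty$, such that for $\alpha=1,\dots,m$ and all $M\ge1$,
\[
 E_\alpha(b+Ra)=\sum_{k=0}^{M-1}R^ke_{\alpha,k}(\log R)+O(R^{M-1/2})
 \qquad\text{as }R\to0.
\]
\end{corollary}

We next consider the united atom limit, $y^0=b=0$. After a translation we have
$\int a\,d\nu=0$. The geometry enters through
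\[
 D_k=\frac12\iint|a_\iota-a_{\iota'}|^k\,d\nu\,d\nu,\qquad
 \Sigma=\frac16\iiint\operatorname{area}(a_\iota,a_{\iota'},a_{\iota''})^2
 \,d\nu\,d\nu\,d\nu,
\]
where the area is that of the triangle with the given vertices. For point nuclei these
are sums over pairs and triples, weighted by the products of the charges. Let
$\psi_1,\dots,\psi_m$ be an orthonormal basis of $\ker(H(0)-E_0)$ and let
\[
 \rho(x)=N\sum_{\alpha=1}^m\|\psi_\alpha(x,\cdot)\|^2_{L^2(\R^{3N-3})}.
\]
This density does not depend on the basis, and is therefore radial.

\begin{theorem}\label{thm:log}
Let $y^0=0$, $\int a\,d\nu=0$, and $\cE(R)=\sum_\alpha E_\alpha(Ra)$. There is
$e_4\in\R$ such that, as $R\to0$,
\[
 \cE(R)=mE_0+\pi\rho(0)\Big(\frac{2D_2}{3Z}R^2-\frac{2D_3}3R^3
 +\frac{16\Sigma}3R^4\log R-\frac{8D_2D_3}9R^5\log R\Big)+e_4R^4+O(R^5).
\]
\end{theorem}

Note that $\Sigma=0$ exactly when the charge lies on a line. As the expansion is unique
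and can be differentiated, the two theorems give the sharp regularity of $\cE$.

\begin{corollary}\label{cor:reg}
Assume in addition that $\rho(0)>0$ and $D_2>0$, and let $R_0>0$ be small. If the
charge lies on a line, then $\cE\in C^4([0,R_0])\setminus C^5([0,R_0])$. Otherwise,
$\cE\in C^3([0,R_0])\setminus C^4([0,R_0])$.
\end{corollary}

\begin{remark}
For $N=2$ and $Z\ge2$, the ground state is simple and its spatial part is positive
everywhere by Harnack's inequality \cite{Simon}, so $\rho(0)>0$. For $\mathrm H_2$ with
bond length $R$, and with $\rho$ the density of helium, we obtain
\[
 E(R)=E_{\mathrm{He}}+\pi\rho(0)\big(\tfrac13R^2-\tfrac23R^3-\tfrac89R^5\log R\big)
 +e_4R^4+O(R^5).
\]
For equilateral $\mathrm H_3^+$ with side $R$, the first logarithm is
$\pi\rho(0)R^4\log R$. For the ground state of one electron and two nuclei, we have
$\rho(0)/m=Z^3/\pi$ and recover the term $-\frac89Z_1^2Z_2^2Z^3R^5\log R$ of
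\cite{BBS}.
\end{remark}

\subsection{Proof of Theorem \ref{thm:main}}
In this subsection all constants are independent of $a$, $b$ and $\delta$. For
$z\in\R^{3N}$ let $g_z(x)=e^{-|x-z|^2}$. Let $\cG$ consist of the elements of $\cH$
whose spin components are finite linear combinations of such Gaussians. It is dense in
$\cH$, because the $g_z$ span a dense subspace of $L^2(\R^{3N})$ which is invariant
under permutations of the electrons. A \emph{Born integral of length $n$} is
\[
 I(y)=\langle g_z,\,GW_1GW_2\cdots W_{n-1}G\,g_{z'}\rangle,
\]
where each $W_l$ is one of the functions $1$, $|x_i-x_j|^{-1}$, $|x_j-y_\iota|^{-1}$.

We first reduce the problem to Born integrals (Lemma \ref{lem:red}). We then write
these in parametric form, estimate the two factors of the integrand (Lemmas
\ref{lem:gauss} and \ref{lem:power}), and expand them (Lemma \ref{lem:born}).

\begin{lemma}[Reduction to Born integrals]\label{lem:red}
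Let $g,g'\in\cG$, and let $F(y)$ be $\langle g,P_yg'\rangle$ or
$\langle g,H(y)P_yg'\rangle$. For every $n\ge1$ there is a function $F_n$ with
\[
 |F(y)-F_n(y)|\le Ce^{-cn},\qquad\|y-y^0\|\le2\delta_0,
\]
which is a superposition of the constant $1$ and of Born integrals of length at most
$Cn$. The measure defining the superposition is independent of $y$ and has total
variation at most $C^n$.
\end{lemma}

\begin{proof}
We have $F(y)=\langle g,\varphi(B_y)g'\rangle$, where $\varphi(t)$ is $1$ or
$t^{-1}-\mu$ near $K_0$, and $\varphi=0$ near $K\setminus K_0$. The function $\varphi$
is holomorphic near $K$, and $\mathbb C\setminus K$ is connected. By the
Bernstein--Walsh theorem \cite[Section 6.3]{Ransford}, there are polynomials $\pi_n$ of
degree at most $n$ with $\sup_K|\varphi-\pi_n|\le Ce^{-cn}$. They are uniformly bounded
on an interval, so their coefficients are bounded by $C^n$.

For complex $|w|\le2$, the operator $B_y(w)=G(1+wV_yG)^{-1}$ has norm at most $2$.
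Hence $w\mapsto\langle g,\pi_n(B_y(w))g'\rangle$ is holomorphic and bounded by $C^n$ on
this disc. Let $F_n(y)$ be the value at $w=1$ of its Taylor polynomial of degree
$n_1n$. The truncation error is at most $C^n2^{-n_1n}\le e^{-n}$, for a large fixed
integer $n_1$. Now $F_n$ is a combination, with coefficients bounded by $C^n$, of matrix
elements of words with at most $(n_1+1)n$ factors $G$, separated by $1$ or $V_y$. There
are at most $C^n$ such words, and each $V_y$ is a superposition of Coulomb factors with
total mass at most $NZ+N^2$.
\end{proof}

Fix a Born integral of length $n$ and let $y=b+Ra$. We insert the identities
\[
 G(x,x')=\pi^{-3N/2}\int_0^\infty e^{-\mu\sigma^2/2}\sigma^{2-3N}
 e^{-|x-x'|^2/\sigma^2}\frac{d\sigma}\sigma,\qquad
 \frac1{|x|}=\frac2{\sqrt\pi}\int_0^\infty\sigma^{-1}e^{-|x|^2/\sigma^2}
 \frac{d\sigma}\sigma .
\]
This introduces $n$ \emph{propagation parameters} and fewer than $n$ \emph{Coulomb
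parameters}. All integrands are positive. The space variables are $x^l_j\in\R^3$, with
$0\le l\le n$ and $1\le j\le N$, and $W_l$ is evaluated at $x^l$.

Consider the graph whose vertices are a root and the pairs $(l,j)$; we call $l$ the
layer of $(l,j)$. Each edge $e$ carries a length $\sigma_e$ and an affine function
$\ell_e$, as follows.
\begin{itemize}
\item The $l$th factor $G$ gives $N$ propagation edges, from $(l-1,j)$ to $(l,j)$, with
$\ell_e=x_j^l-x_j^{l-1}$. Their common length is the parameter of this factor.
\item A factor $W_l\ne1$ gives one Coulomb edge, whose length is its parameter. It
joins either $(l,i)$ to $(l,j)$, with $\ell_e=x_i^l-x_j^l$, or $(l,j)$ to the root,
with $\ell_e=x^l_j-y_\iota$.
\item The two Gaussians give $2N$ anchor edges of length $1$, from $(0,j)$ and $(n,j)$
to the root, with $\ell_e=x^0_j-z_j$ and $\ell_e=x^n_j-z'_j$.
\end{itemize}
The space integrand is then $\exp(-\sum_e|\ell_e|^2/\sigma_e^2)$.

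Let $\sT$ be the spanning tree obtained by going through the edges in order of
increasing length, with ties broken in a fixed way, and keeping those that close no
cycle. It depends only on the ordering of the lengths, and it minimizes
$\sum_{e\in\sT}\phi(\sigma_e)$ among spanning trees for every nondecreasing $\phi$. We
use $\xi_e=\ell_e/\sigma_e$, $e\in\sT$, as integration variables; the Jacobian is
$\prod_{e\in\sT}\sigma_e^3$. An edge $f\notin\sT$ closes a cycle whose other edges
belong to $\sT$ and are not longer than $f$. Summing the $\ell_e$ along this cycle, we
find
\[
 \ell_f/\sigma_f=\sum_{e\in\sT}L_{fe}\xi_e+\eta_f,\qquad
 \eta_f=(v_f+Rv'_f)/\sigma_f .
\]
Here $L_{fe}=\pm\sigma_e/\sigma_f$ on the cycle and $L_{fe}=0$ elsewhere, so
$|L_{fe}|\le1$. The vector $v_f+Rv'_f$ is zero if the cycle avoids the root. Otherwise
it is the difference of two of the points $y_\iota$, $z_j$, $z'_j$. In all cases
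$|v'_f|\le2\delta$. If $\sigma_f<\delta$, the cycle contains no anchor. By
\eqref{eq:ab}, outside a null set of parameters each $f$ is thus of one of three types:
\begin{enumerate}
\item[(a)] $\sigma_f>\delta$, and $\eta_f$ is affine in $R$ with slope at most $2$;
\item[(b)] $\sigma_f<\delta$ and $v_f=0$, so that
$\eta_f=(v'_f/\delta)(\delta R/\sigma_f)$;
\item[(c)] $\sigma_f<\delta$ and $|v_f|\ge4\delta$, so that
$2\delta/\sigma_f\le|\eta_f|$.
\end{enumerate}
Up to a constant factor bounded by $C^n$, we arrive at
\begin{equation}\label{eq:param}
 I(b+Ra)=\int\prod_{\text{prop.}}e^{-\mu\sigma^2/2}\sigma^{2-3N}
 \prod_{\text{Coul.}}\sigma^{-1}\prod_{e\in\sT}\sigma_e^3\ \Phi(L,\eta)
 \prod\frac{d\sigma}\sigma,
\end{equation}
where
\[
 \Phi(L,\eta)=\pi^{-3|\sT|/2}\int e^{-|\xi|^2-|L\xi+\eta|^2}d\xi .
\]

\begin{lemma}[Bounds on the Gaussian factor]\label{lem:gauss}
Let $j,k\ge0$ and $|L_{fe}|\le1$. Every derivative of $\Phi$ of order $j$ in the
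entries of $L$ and $\eta$ is bounded by $C_{j,k}\,n^{C_{j,k}}(1+|\eta|)^{-k}$.
\end{lemma}

\begin{proof}
The derivative multiplies the integrand by a polynomial bounded by
$C_j(1+|\xi|)^j(1+|L\xi+\eta|)^j$. Moreover $|\eta|\le|L\xi+\eta|+Cn|\xi|$. Powers of
$|L\xi+\eta|$ are absorbed by $e^{-|L\xi+\eta|^2}$. Each moment of $|\xi|$ under the
Gaussian probability measure is polynomially bounded in the dimension $3N(n+1)$.
\end{proof}

A parameter is \emph{short} if it is less than $1$, and \emph{long} otherwise. A
\emph{sector} is given by the set of short parameters and their ordering, which we
write as $\sigma_1<\dots<\sigma_s$. Put $\sigma_{s+1}=1$ and
$t_i=\sigma_i/\sigma_{i+1}\in(0,1)$. In a sector, the powers of the short parameters in
\eqref{eq:param} combine into
\[
 \prod_{i=1}^st_i^{\omega_i},
\]
where the integer $\omega_i$ is the sum of the exponents of $\sigma_1,\dots,\sigma_i$.
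We set $\omega_0=0$.

\begin{lemma}[Bounds on the exponents]\label{lem:power}
We have $\omega_i\ge(i+3)/2$ for $1\le i\le s$. Consequently,
\begin{equation}\label{eq:sectors}
 \sum_{\mathrm{sectors}}\ \prod_{i=1}^s\omega_i^{-1}\le C^n .
\end{equation}
In each sector, the integral over the long parameters of the factors in front of $\Phi$
in \eqref{eq:param} that involve them is at most $C^n$.
\end{lemma}

\begin{proof}
Suppose that $\sigma_1,\dots,\sigma_i$ consist of $i_1$ propagation parameters and
$i_2$ Coulomb parameters. The edges of $\sT$ with these lengths form a maximal forest
among all edges with these lengths. The $i_1$ propagation parameters join consecutive
layers into blocks, and a layer joined to no other is a block by itself. Let $\beta$ be
the number of blocks containing one of the $i_2$ Coulomb edges. Each layer has at most
one Coulomb edge, so $i_2\le i_1+\beta$. The $Ni_1$ propagation edges, together with
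one Coulomb edge from each of these $\beta$ blocks, form a forest. Hence
\[
 \omega_i\ge(2-3N)i_1-i_2+3(Ni_1+\beta)=2i_1-i_2+3\beta,
\]
that is, $2\omega_i-i\ge3(i_1+\beta-i_2)+3\beta$. This is at least $3$ if $\beta\ge1$.
If $\beta=0$, then $i_2=0$ and $i_1\ge1$, with the same conclusion.

It follows that $\prod\omega_i^{-1}\le2^s/s!$. There are at most $4^ns!$ sectors with
$s$ short parameters, and $s<2n$, which proves \eqref{eq:sectors}. Finally, we compare
$\sT$ with the tree made of all propagation edges and the anchors of layer $0$, and get
\[
 \prod_{e\in\sT}\max(1,\sigma_e)^3\le\prod_{\text{prop.}}\max(1,\sigma)^{3N}.
\]
Each long parameter therefore contributes at most
$\int_1^\infty e^{-\mu\sigma^2/2}\sigma\,d\sigma$ or $\int_1^\infty\sigma^{-2}d\sigma$.
\end{proof}

\begin{lemma}[Bounds on Born integrals]\label{lem:born}
There is a constant $C$ such that, for every Born integral of length $n$, the function
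$I(R)=I(b+Ra)$ satisfies
\[
 \sup_{0<R\le1}|(R\partial_R)^jI|\le C_jC^n,\qquad\|I\|_M\le C_MC^n,
 \qquad\text{for all }j\ge0,\ M\ge1.
\]
\end{lemma}

\begin{proof}
For fixed parameters and $j\ge1$, we have $(R\partial_R)^j\eta_f=Rv'_f/\sigma_f$. In
each of the cases (a), (b), (c) this is bounded by $2+|\eta_f|$. Lemma \ref{lem:gauss}
gives $|(R\partial_R)^j\Phi|\le C_jn^{C_j}\le C'_j2^n$, and the first estimate follows
from Lemma \ref{lem:power}.

For the second one, set $\sigma_0=0$ and split each sector according to the indices
$0\le p\le q\le s$ for which
\[
 \sigma_p<\delta R<\sigma_{p+1},\qquad\sigma_q<\delta<\sigma_{q+1}.
\]
We freeze the quotients $\sigma_i/(\delta R)$ for $1\le i\le p$, and all parameters
larger than $\delta$. The range of these frozen variables does not depend on $R$, and
they determine $\sT$. Let $u_p,\dots,u_q$ be the successive quotients in the chain
\[
 \delta R<\sigma_{p+1}<\dots<\sigma_q<\delta,
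\]
each term being divided by the next one. Then $u_p\cdots u_q=R$. We have $t_i=u_i$ for
$p\le i\le q$, except that $t_p$ has the additional frozen factor $\sigma_p/(\delta R)$
if $p\ge1$, and $t_q$ has the additional frozen factor $\delta/\sigma_{q+1}<1$ if
$q\ge1$. Thus
\[
 \prod_{i=1}^st_i^{\omega_i}=\kappa\prod_{i=p}^qu_i^{\omega_i},
\]
where $\kappa$ is frozen. The integral of $\kappa$ over the frozen short variables,
with respect to $\prod d\sigma_i/\sigma_i$, is at most
$\prod_{1\le i\le p}\omega_i^{-1}\prod_{q<i\le s}\omega_i^{-1}$. The remaining integral
is
\begin{equation}\label{eq:inner}
 \int_{u_p\cdots u_q=R}\ \prod_{i=p}^qu_i^{\omega_i}\ \Theta(u)
 \prod_{i=p+1}^q\frac{du_i}{u_i},\qquad
 \Theta=\Phi(L,\eta)\prod_{\text{short prop.}}e^{-\mu\sigma^2/2}.
\end{equation}
Substituting $R=u_p\cdots u_q$, we regard $\Theta$ as a function on $(0,1)^{q-p+1}$.

We claim that its derivatives of order $j$ are bounded by $C_jn^{C_j}$, uniformly in
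the frozen variables. Call \emph{monomial} a product of distinct variables $u_i$ and of
a frozen constant in $[0,1]$. All derivatives of a monomial are bounded by $1$. The
quantities $R$ and $|L_{fe}|$ are monomials, as are all short parameters and all
quotients $\sigma_i/\delta$ with $i\le q$. It remains to examine $\eta_f$. In case (a),
its derivatives of positive order are bounded by $2$. The same holds in case (b), since
$\delta R/\sigma_f$ is frozen if $\sigma_f<\delta R$ and is a monomial otherwise. In
case (c), $\eta_f$ is the quotient of $(v_f+Rv'_f)/\delta$ by the monomial
$\sigma_f/\delta\ge2/|\eta_f|$. Its derivatives of order $j$ are then bounded by
$C_j(1+|\eta_f|)^{j+1}$. Since $L$ and $\eta$ have $O(n^2)$ entries, the chain rule and
Lemma \ref{lem:gauss} prove the claim. In particular $\Theta$ extends smoothly to the
closed cube.

We apply Lemma \ref{lem:fibre} of the appendix with the exponents
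$\omega_p,\dots,\omega_q$. It bounds the norm $\|\cdot\|_M$ of \eqref{eq:inner} by
$C_Mn^{C_M}2^s\prod_{p<i\le q}\omega_i^{-1}$. We now integrate over the frozen
variables and sum over the at most $4n^2$ pairs $(p,q)$ and over the sectors. Lemma
\ref{lem:power} and the bound $n^{C_M}\le C'_M2^n$ conclude the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textbf{Expansion of matrix elements.}
Let $F$ and $F_n$ be as in Lemma \ref{lem:red}, evaluated at $y=b+Ra$, and put $F_0=0$.
The differences $F_n-F_{n-1}$ are bounded by $Ce^{-cn}$. By Lemma \ref{lem:born} they
satisfy the other hypotheses of Lemma \ref{lem:interp} of the appendix. Their sum $F$
therefore has a complete expansion, with uniform constants.

\textbf{The effective matrix.}
Since $\cG$ is dense, $P_{y^0}\cG$ is the whole range of $P_{y^0}$. Choose
$g_1,\dots,g_m\in\cG$ such that the $P_{y^0}g_\alpha$ are orthonormal, and set
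\[
 \mathbf S_{\alpha\beta}(y)=\langle g_\alpha,P_yg_\beta\rangle,\qquad
 \mathbf H_{\alpha\beta}(y)=\langle g_\alpha,H(y)P_yg_\beta\rangle .
\]
After decreasing $\delta_0$, we have $\|\mathbf S(y)-1\|\le1/2$. Then
$h=\mathbf S^{-1/2}\mathbf H\mathbf S^{-1/2}$ is the matrix of $H(y)$ in an orthonormal
basis of the range of $P_y$. It is a smooth function of $\mathbf S$ and $\mathbf H$, so
it has a complete expansion with uniform constants.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:levels}]
We use Rellich's classical argument over the real closed field $\mathbb K$ of germs of
real algebraic functions at $-\infty$. The series $\hat h(R)=\sum R^kp_k$ is a Hermitian
matrix over $\mathbb K(i)[[R]]$. Its eigenvalues are formal Puiseux series
$\sum_{k\ge0}c_kR^{k/q}$ with $c_k\in\mathbb K$. Since $\hat h(-R)$ is also Hermitian,
$c_ke^{i\pi k/q}\in\mathbb K$, and so $c_k=0$ unless $q$ divides $k$.

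Truncate these series at order $M'$ and evaluate their coefficients at $\log R$.
Algebraic functions grow at most polynomially. Hence the monic polynomial with these
roots differs from the characteristic polynomial of $h(b+Ra)$ by $O(R^{M'-1/2})$, and
the ordered roots of the two polynomials differ by $O(R^{(M'-1/2)/m})$. For $M'$ large
and $R$ small, the truncations of distinct series are strictly ordered, independently
of $M'$. As $M'$ is arbitrary, the assertion follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:log}}
Constants may now depend on $a$. We write $F\equiv F'$ if $F-F'=eR^4+O(R^5)$ for some
constant $e$. We choose each $\psi_\alpha$ even or odd under $x\mapsto-x$, and we let
$\psi$ denote any of them.

\begin{lemma}[Eigenfunctions at the nucleus]\label{lem:cusp}
We have $|\psi|+|\nabla\psi|\le Ce^{-c|x|}$. Let
$\Psi(x)=\psi(x,\cdot)\in L^2(\R^{3N-3})$ for $x\in\R^3$. There are
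$\Psi_0\in H^1(\R^{3N-3})$ and $\Psi_1\in H^1(\R^{3N-3})^3$ such that
\begin{equation}\label{eq:cusp}
 \|\Psi(x)-\Psi_0\|_{L^2}+\|\nabla\Psi(x)+Z\hat x\Psi_0-\Psi_1\|_{L^2}\le Cr .
\end{equation}
Moreover, $\rho'(r)=-2Z\rho(0)+\rho_2r+O(r^2)$ for some $\rho_2\in\R$.
\end{lemma}

\begin{proof}
The pointwise exponential decay of $\psi$ follows from the Combes--Thomas estimate and
the local $L^2$--$L^\infty$ bound, see \cite{Simon}. We use the following a priori
estimate from \cite[Section 1.1]{FHHS}, written in our units. For a suitable constant
$c_0$, let $F$ be obtained from
\[
 -Z\sum_j|x_j|+\frac12\sum_{i<j}|x_i-x_j|
 +c_0\sum_{i<j}x_i\cdot x_j\,\log(|x_i|^2+|x_j|^2)
\]
by smoothly cutting off each term outside a fixed neighborhood of its singular set.
Then $\|e^{-F}\psi\|_{C^{1,1}(B_1(x))}\le C\|\psi\|_{L^\infty(B_2(x))}$, uniformly in
$x\in\R^{3N}$. This gives the decay of $\nabla\psi$ and, for $|x_1|<1$,
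\[
 |\nabla^2(e^{Z|x_1|}\psi)|\le Ce^{-c|x|}
 \Big(1+\sum_{j\ge2}|x_j|^{-1}+\sum_{i<j}|x_i-x_j|^{-1}\Big).
\]
The right hand side is bounded in $L^2(dx_2\cdots dx_N)$, uniformly in $x_1$. On the
unit ball, $\widetilde\Psi=e^{Zr}\Psi$ is therefore $C^{1,1}$ with values in $L^2$ and
Lipschitz with values in $H^1$. Put $\Psi_0=\widetilde\Psi(0)$ and
$\Psi_1=\nabla\widetilde\Psi(0)$; the latter is in $H^1$ by weak compactness. This
proves \eqref{eq:cusp} for $r<1$, and for $r\ge1$ its left hand side is bounded.

Let $\nabla'$ be the gradient in $x_2,\dots,x_N$. The eigenvalue equation gives
\[
 \tfrac14\Delta\|\Psi\|^2+\frac Zr\|\Psi\|^2
 =\tfrac12\|\nabla\Psi\|^2+\tfrac12\|\nabla'\Psi\|^2
 +\Big\langle\Psi,\Big(V_0+\frac Zr-E_0\Big)\Psi\Big\rangle .
\]
The last two terms are Lipschitz near $x=0$, by Hardy's inequality and because $\Psi$
is Lipschitz with values in $H^1$. By \eqref{eq:cusp}, the spherical mean of
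$\|\nabla\Psi\|^2$ is a constant plus $O(r)$. Summing over $\alpha$ and integrating
over a ball, we get, with a constant $w_0$,
\[
 r^2\rho'(r)=4\int_0^r\big(-Zt\rho(t)+w_0t^2+O(t^3)\big)dt .
\]
As $\rho$ is Lipschitz, this yields $\rho'=-2Z\rho(0)+O(r)$. Inserting this information
in the integral gives the last assertion.
\end{proof}

We remove the singular part of the perturbation by means of
\[
 f(x)=Z|x|-\int|x-a_\iota|\,d\nu(\iota),\qquad f_R(x)=Rf(x/R),\qquad
 S=\sum_{j=1}^Nf_R(x_j),\qquad J=e^S .
\]
Then $H(Ra)=H(0)+\frac12\Delta S$. The function $f$ is Lipschitz. At infinity it has a
convergent expansion in homogeneous terms of degrees $-1,-2,\dots$, which are
alternately even and odd. With $Q=\int a\otimes a\,d\nu$, so that $Z\tr Q=D_2$, the
first term is
\[
 f_2(x)=-\frac{\tr Q-\hat x\cdot Q\hat x}{2r},\qquad\av{f_2}=-\frac{D_2}{3Zr}.
\]
Let $f^+$ and $f^-$ be the even and odd parts of $f-f_2$, and scale them like $f$. Then
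$f_R=R^2f_2+f_R^++f_R^-$ and, for $i=0,1$,
\begin{equation}\label{eq:f}
 |\nabla^if_R|\le\frac{CR^2}{(r+R)^{1+i}},\qquad
 |\nabla^if_R^+|\le\frac{CR^4}{r^{1+i}(r+R)^2},\qquad
 |\nabla^if_R^-|\le\frac{CR^3}{(r+R)^{2+i}}.
\end{equation}
In particular $|S|\le CR$. In the sense of quadratic forms on $H^1\cap\cH$,
\[
 \mathcal L_R:=J(H(Ra)-E_0)J
 =-\tfrac12\nabla\cdot J^2\nabla+J^2\big(V_0-E_0-\tfrac12|\nabla S|^2\big).
\]
By \eqref{eq:f} and Hardy's inequality, $\mathcal L_R=H(0)-E_0+O(R)$ as operators from
$H^1$ to $H^{-1}$. Furthermore,
\begin{equation}\label{eq:zeta}
 \zeta:=\mathcal L_R\psi
 =-J^2\big(\nabla S\cdot\nabla\psi+\tfrac12|\nabla S|^2\psi\big).
\end{equation}
We have $J^{-2}\zeta=R^2\zeta^0+\zeta^++\zeta^-$, where
\begin{gather*}
 \zeta^0=-\sum_j\nabla f_2(x_j)\cdot\nabla_j\psi,\qquad
 \zeta^-=-\sum_j\nabla f_R^-(x_j)\cdot\nabla_j\psi,\\
 \zeta^+=-\sum_j\Big(\nabla f_R^+(x_j)\cdot\nabla_j\psi
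 +\tfrac12|\nabla f_R(x_j)|^2\psi\Big).
\end{gather*}
The function $\zeta^0$ has the parity of $\psi$, and $\zeta^-$ has the opposite one. We
apply to each summand the dual form $\|g\|_{H^{-1}}\le2\||x_j|g\|_{L^2}$ of Hardy's
inequality. With \eqref{eq:f}, this shows that $\zeta^0\in H^{-1}$ and
\begin{equation}\label{eq:zetabounds}
 \|\zeta^\pm\|_{H^{-1}}\le CR^{5/2},\qquad
 \|\zeta-J^{-2}\zeta\|_{H^{-1}}\le CR^3 .
\end{equation}
We also have $\|\zeta^+\|_{L^1}\le CR^3$. Let $G^\perp:H^{-1}\to H^1$ be the reduced
resolvent of $H(0)$ at $E_0$, that is, the inverse of $H(0)-E_0$ on the complement of
the eigenspace, extended by zero. Define
\[
 \bA_{\alpha\beta}=\langle\psi_\alpha,\zeta_\beta\rangle,\qquad
 \bB_{\alpha\beta}=\langle\zeta_\alpha,G^\perp\zeta_\beta\rangle,\qquad
 \bN_{\alpha\beta}=\langle\psi_\alpha,J^2\psi_\beta\rangle .
\]
These matrices are Hermitian, with $\bA=O(R^2)$ and $\bB=O(R^4)$.

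\begin{lemma}[Reduction to second order]\label{lem:schur}
We have $\cE(R)-mE_0\equiv\tr\bA-\tr\bB$.
\end{lemma}

\begin{proof}
Let $\varepsilon=O(R^2)$. The number of eigenvalues of $H(Ra)$ below $E_0+\varepsilon$
is the negative index of the form $\mathcal L_R-\varepsilon J^2$. Decompose this form
with respect to $\ker(H(0)-E_0)$ and its orthogonal complement. The block on the
complement is an $O(R)$ perturbation of an invertible one. Its negative index is thus
the number of eigenvalues of $H(0)$ below $E_0$, and its inverse is $G^\perp+O(R)$. The
off-diagonal block is given by
$\zeta_\alpha-\varepsilon(J^2-1)\psi_\alpha=\zeta_\alpha+O(R^3)$ in $H^{-1}$. The Schur
complement is therefore
\[
 \bA-\bB-\varepsilon\bN+O(R^5).
\]
Let $\varepsilon_1\le\dots\le\varepsilon_m$ be the eigenvalues of $\bN^{-1}(\bA-\bB)$.
Counting negative directions at $\varepsilon=\varepsilon_\alpha\pm CR^5$, we obtain
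$E_\alpha(Ra)=E_0+\varepsilon_\alpha+O(R^5)$.

By \eqref{eq:f}, $|f_R-R^2f_2|\le CR^3r^{-2}$ and $\int S^2e^{-c|x|}=O(R^4)$. Hence
$\bN=1+R^2\bN^0+O(R^3)$, where $\bN^0_{\alpha\beta}=0$ if $\psi_\alpha$ and
$\psi_\beta$ have opposite parities. If they have the same parity, then
$\bA_{\alpha\beta}=R^2\langle\psi_\alpha,\zeta^0_\beta\rangle+O(R^3)$. It follows that
$\tr((\bN-1)\bA)\equiv0$, and so
$\sum_\alpha\varepsilon_\alpha\equiv\tr\bA-\tr\bB$.
\end{proof}

The two traces will be expressed through the constants
\begin{equation}\label{eq:const}
 \gamma=\int_{\R^3}\big(Z\partial_rf^+-\tfrac12|\nabla f|^2\big)dx,\qquad
 c_1=\av{|\nabla f_2|^2}(1),\qquad c_2=\av{f_2^2}(1).
\end{equation}

\begin{lemma}[The first order term]\label{lem:first}
We have
\[
 \tr\bA\equiv\rho(0)\Big(\frac{2\pi D_2}{3Z}R^2+\gamma R^3
 +4\pi Z(2c_2-c_1)R^4\log R\Big).
\]
\end{lemma}

\begin{proof}
Let $\varrho=\sum_\alpha|\psi_\alpha|^2$, which is an even function on $\R^{3N}$. By
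\eqref{eq:f}, $\nabla S$ is bounded and $\int S^2|\nabla S|e^{-c|x|}=O(R^5)$. So
\eqref{eq:zeta} gives
\[
 \tr\bA=-\frac12\int(1+2S)\big(\nabla S\cdot\nabla\varrho+|\nabla S|^2\varrho\big)
 +O(R^5).
\]
We first discard the terms that involve two electrons $i\ne j$. The integrals of
$f_R(x_i)|\nabla f_R(x_j)|^2\varrho$ are $O(R^2\cdot R^3)$. In the integral of
$f_R(x_i)\nabla f_R(x_j)\cdot\nabla_j\varrho$, insert $f_R=R^2f_2+f_R^++f_R^-$ twice.
The terms with exactly one factor $f^-_R$ vanish by parity, and the term with two
factors $f_2$ is a multiple of $R^4$. The others are $O(R^5)$. Indeed, in
$L^1(e^{-cr}dx)$ the functions $f_R^\pm$ and $\nabla f_R^+$ are $O(R^3)$, and
$\nabla f_R^-$ is $O(R^2)$.

Next, $\int f_R|\nabla f_R|^2\rho=\rho(0)R^4\int f|\nabla f|^2+O(R^5)$, because $\rho$
is Lipschitz and $rf|\nabla f|^2$ is integrable. We are left with
\begin{equation}\label{eq:three}
 \tr\bA\equiv-\frac12\int_{\R^3}\partial_rf_R\,\rho'
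 -\frac12\int_{\R^3}|\nabla f_R|^2\rho-\int_{\R^3}f_R\,\partial_rf_R\,\rho' .
\end{equation}
In the first integral we may replace $f_R$ by $R^2\av{f_2}+\av{f_R^+}$. By
\eqref{eq:mean} in the appendix, $\av{f_R^+}$ vanishes for $r>R\|a\|$. Lemma
\ref{lem:cusp} then gives
\[
 -\frac12\int\partial_rf_R\,\rho'
 \equiv\frac{2\pi D_2}{3Z}\rho(0)R^2+Z\rho(0)R^3\int\partial_rf^+ .
\]
By parity, $r\av{|\nabla f|^2}=c_1r^{-3}+O(r^{-5})$ and
$\av{f\partial_rf}=-c_2r^{-3}+O(r^{-5})$ at infinity. We apply Lemma \ref{lem:scale} of
the appendix to these two functions, with the weights $(\rho-\rho(0))/r$ and $\rho'$,
respectively. Both weights equal $-2Z\rho(0)+O(r)$, so
\begin{align*}
 -\frac12\int|\nabla f_R|^2\rho
 &\equiv-\frac12\rho(0)R^3\int|\nabla f|^2-4\pi Zc_1\rho(0)R^4\log R,\\
 -\int f_R\,\partial_rf_R\,\rho'&\equiv8\pi Zc_2\rho(0)R^4\log R .
\end{align*}
Inserting the three formulas in \eqref{eq:three} proves the lemma.
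\end{proof}

\begin{lemma}[The second order term]\label{lem:second}
We have $\tr\bB\equiv-\frac43\gamma D_2\,\rho(0)R^5\log R$.
\end{lemma}

\begin{proof}
Let $\chi=G^\perp\zeta^0\in H^1$. It does not depend on $R$ and has the parity of
$\psi$. Thus $\langle\chi,\zeta^-\rangle=0$, and \eqref{eq:zetabounds} gives
\begin{equation}\label{eq:second}
 \langle\zeta,G^\perp\zeta\rangle\equiv
 2R^2\operatorname{Re}\langle\chi,\zeta^+\rangle .
\end{equation}
For $v\in H^1(\R^{3N-3})$ and $x\in\R^3$, let
$\theta_v(x)=\langle\chi(x,\cdot),v\rangle$. We claim that
\begin{equation}\label{eq:theta}
 \theta_v(x)=-\tfrac23D_2\langle\Psi_0,v\rangle\log r+O(1),\qquad r\le1 .
\end{equation}
To see this, pair the equation $(H(0)-E_0)\chi=(1-P_0)\zeta^0$ with $v$ in the
variables $x_2,\dots,x_N$. The terms coming from $\nabla'\chi$, $(V_0-E_0)\chi$ and
$P_0\zeta^0$ belong to $L^2(\R^3)$. Those coming from the summands $j\ge2$ of $\zeta^0$
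are bounded, by Hardy's inequality. Using \eqref{eq:cusp} in the summand $j=1$, we
obtain
\[
 -\tfrac12\Delta\theta_v=Z\,\partial_rf_2\,\langle\Psi_0,v\rangle
 -\nabla f_2\cdot\langle\Psi_1,v\rangle\quad\text{modulo }L^2_{\mathrm{loc}}(\R^3).
\]
The right hand side is smooth away from $0$ and homogeneous of degree $-2$, with
spherical mean $\frac13D_2\langle\Psi_0,v\rangle r^{-2}$. Its part of mean zero is the
Laplacian of a bounded function, homogeneous of degree $0$. Since
$\Delta\log r=r^{-2}$ and $H^2_{\mathrm{loc}}\subset L^\infty_{\mathrm{loc}}$ in
$\R^3$, this proves \eqref{eq:theta}.

By antisymmetry, the $N$ summands of $\zeta^+$ contribute equally to
$\langle\chi,\zeta^+\rangle$. In the first one we use \eqref{eq:cusp}. The resulting
error is at most
\[
 C\int\frac{R^4\|\chi(x,\cdot)\|}{r(r+R)^2}\,dx
 \le CR^4\big\||x_1|^{-1}\chi\big\|_{L^2}\big\|(r+R)^{-2}\big\|_{L^2(\R^3)}
 \le CR^{7/2}.
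\]
Hence
\[
 \langle\chi,\zeta^+\rangle=N\int_{\R^3}\Big(\big(Z\partial_rf_R^+
 -\tfrac12|\nabla f_R|^2\big)\theta_{\Psi_0}-\nabla f_R^+\cdot\theta_{\Psi_1}\Big)dx
 +O(R^3).
\]
The coefficients of $\theta_{\Psi_0}$ and $\theta_{\Psi_1}$ have the form $g(x/R)$ with
$|g|\le Cr^{-2}(1+r)^{-2}$. The region $r>1$ contributes $O(R^4)$. For $r\le1$ we insert
\eqref{eq:theta} and write $\log r=\log R+\log(r/R)$. Only $\log R$ contributes more
than $O(R^3)$. As $\nabla f^+$ is odd, its integral vanishes, and we find
\[
 \langle\chi,\zeta^+\rangle=-\tfrac23\gamma D_2\,N\|\Psi_0\|^2R^3\log R+O(R^3).
\]
It remains to insert this in \eqref{eq:second} and to sum over $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:log}]
Lemmas \ref{lem:schur}, \ref{lem:first} and \ref{lem:second} give
\[
 \cE(R)-mE_0\equiv\rho(0)\Big(\frac{2\pi D_2}{3Z}R^2+\gamma R^3
 +4\pi Z(2c_2-c_1)R^4\log R+\frac43\gamma D_2R^5\log R\Big).
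\]
By Lemma \ref{lem:const} of the appendix, $\gamma=-\frac{2\pi}3D_3$ and
$Z(2c_2-c_1)=\frac43\Sigma$.
\end{proof}

\appendix

\section{Technical tools for power-logarithmic expansions}\label{app}

The first two lemmas below are used for Theorem \ref{thm:main}, and the last two for
Theorem \ref{thm:log}.

\subsection{Integrals over level sets of a product}
The following is a quantitative form of a model case of Melrose's push-forward theorem
\cite{Melrose}. By $\|\Theta\|_{C^j}$ we mean the largest supremum norm of a partial
derivative of order at most $j$.

\begin{lemma}\label{lem:fibre}
Let $d\ge0$, and let $\omega_0\ge0$ and $\omega_i\ge(i+3)/2$, $1\le i\le d$, be
integers. For $\Theta\in C^\infty([0,1]^{d+1})$ set
\[
 F(R)=\int_{u_0\cdots u_d=R}\ \prod_{i=0}^du_i^{\omega_i}\ \Theta(u)
 \prod_{i=1}^d\frac{du_i}{u_i},
\]
where $u\in(0,1]^{d+1}$; for $d=0$ this means $F(R)=R^{\omega_0}\Theta(R)$. Then
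\[
 \|F\|_M\le C_M\,2^d\,\|\Theta\|_{C^{2M^2}}\prod_{i=1}^d\omega_i^{-1},
\]
with $C_M$ depending only on $M$.
\end{lemma}

\begin{proof}
We may assume $\|\Theta\|_{C^{2M^2}}\le1$. Clearly $|F|\le\prod_{i\ge1}\omega_i^{-1}$.
At most $2M$ indices satisfy $\omega_i<M$. In each of the corresponding variables,
apply Taylor's formula at $0$ with remainder of order $M-\omega_i$. This writes
$\prod u_i^{\omega_i}\Theta$ as a sum of at most $C_M$ terms of the form
\[
 \prod_{i\in A}u_i^{k_i}\ g\big((u_i)_{i\notin A}\big),\qquad
 \omega_i\le k_i<M,\qquad|g|\le\prod_{i\notin A}u_i^{\max(\omega_i,M)} .
\]
Let $\lambda_i=\max(\omega_i,M)-M+\frac12$. Then $\lambda_i\ge\frac12$ for all $i$, and
$\lambda_i\ge\omega_i/2$ apart from at most $4M$ indices, for which $\omega_i<2M$. So
both $\prod_{i\ge1}\lambda_i^{-1}$ and $\prod_{i\notin A}\lambda_i^{-1}$ are at most
$C_M2^d\prod_{i\ge1}\omega_i^{-1}$.

If $A$ is empty, the term contributes at most $R^{M-1/2}\prod_{i\ge1}\lambda_i^{-1}$.
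Otherwise, put $U=\prod_{i\notin A}u_i$. The measure on the level set is symmetric in
all $d+1$ variables, so the contribution is
\[
 \int1_{\{U\ge R\}}\,\Pi(R/U)\,g\prod_{i\notin A}\frac{du_i}{u_i},
\]
where $\Pi$ is the multiplicative convolution of the functions $u^{k_i}1_{(0,1]}(u)$,
$i\in A$. In the variable $-\log u$ this is a convolution of exponentials. On $(0,1]$,
therefore, $\Pi(u)$ is a combination of the functions $u^k\log^lu$ with
\[
 l<\#\{i\in A:k_i=k\}\le\#\{i:\omega_i\le k\}\le d_k+1 .
\]
Thus $\Pi\in\cP_M$, and only finitely many $\Pi$ occur for given $M$. Extended to
$u\ge1$ by the same formula, it satisfies $|\Pi(u)|\le C_Mu^{M-1/2}$ there. If we drop
the indicator function, the integral becomes an element of $\cP_M$, by dilation
invariance. The error made is at most
\[
 C_MR^{M-1/2}\int U^{1/2-M}|g|\prod_{i\notin A}\frac{du_i}{u_i}
 \le C_MR^{M-1/2}\prod_{i\notin A}\lambda_i^{-1}.\qedhere
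\]
\end{proof}

\subsection{An interpolation estimate}

\begin{lemma}\label{lem:interp}
Let $F_n\in C^\infty((0,1])$, $n\ge1$, satisfy
\[
 \sup|F_n|\le Ce^{-cn},\qquad\|F_n\|_M\le C_MC^n,\qquad
 \sup|(R\partial_R)^jF_n|\le C_jC^n
\]
for all $M$ and $j$, with $C$ independent of $M$ and $j$. Then $F=\sum_nF_n$ has a
complete expansion, with constants depending only on those above.
\end{lemma}

\begin{proof}
Fix $M$ and let $R_n=e^{-cn/(2M)}$. Choose $M'>M$, independent of $n$, such that
$C^nR_n^{M'-1/2}\le e^{-cn}$. By dilation invariance there is $P_n\in\cP_{M'}$ with
\[
 |F_n(R_nt)-P_n(t)|\le C_Me^{-cn}t^{M'-1/2},\qquad0<t\le1 .
\]
Then $|P_n|\le C_Me^{-cn}$ on $(0,1]$. As $\cP_{M'}$ has finite dimension, the
coefficients of $P_n$ obey a bound of the same form. Let $\widetilde P_n\in\cP_M$
consist of the terms $t^k\log^lt$ of $P_n$ with $k<M$. We get
\[
 |F_n(R_nt)-\widetilde P_n(t)|\le C_Me^{-cn}t^{M-1/2}
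\]
for $t\le1$. This also holds for $1\le t\le1/R_n$, where the two terms can be bounded
separately. Hence $\|F_n\|_M\le C_Me^{-cn}R_n^{-M}=C_Me^{-cn/2}$, and $\|F\|_M<\infty$.
By uniqueness, the approximants of $F$ for different $M$ are truncations of one series.
This proves \eqref{eq:exp} for $j=0$.

For the derivatives, we use the Landau--Kolmogorov inequality
\[
 \|g^{(j)}\|_\infty\le C_j\|g\|_\infty^{1/2}
 \big(\|g\|_\infty+\|g^{(2j)}\|_\infty\big)^{1/2}
\]
on unit intervals of the variable $\log R$. Applied to the $F_n$, it shows that $F$ is
smooth and that every $(R\partial_R)^jF$ is bounded. Applied to the remainder of order
$2M$ of $F$, it shows that the derivatives of this remainder are $O(R^{M-1/4})$. The
terms with $M\le k<2M$ and their derivatives are $O(R^{M-1/2})$, so \eqref{eq:exp}
follows.
\end{proof}

\subsection{A two-scale integral}

\begin{lemma}\label{lem:scale}
Let $g$ and $w$ be bounded functions on $(0,\infty)$. Assume that
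$g=g_0r^{-3}+O(r^{-5})$ and $w=O(r^{-1})$ at infinity, and that $w=w_0+O(r)$ at $0$.
Then, for some constant $e$,
\[
 \int_{\R^3}g(r/R)\,w(r)\,dx=-4\pi g_0w_0R^3\log R+eR^3+O(R^4).
\]
\end{lemma}

\begin{proof}
Write $w=w_01_{\{r<1\}}+\tilde w$, with $|\tilde w|\le C\min(r,r^{-1})$. The first part
contributes $w_0R^3\int_{r<1/R}g\,dx$, which has the stated form. In the second part we
replace $g(r/R)$ by $g_0R^3r^{-3}$ and obtain a multiple of $R^3$. The error is at most
$C\int R^5r^{-2}(r+R)^{-2}dx=O(R^4)$.
\end{proof}

\subsection{The geometric constants}

\begin{lemma}\label{lem:const}
The constants \eqref{eq:const} satisfy $\gamma=-\frac{2\pi}3D_3$ and
$Z(2c_2-c_1)=\frac43\Sigma$.
\end{lemma}

\begin{proof}
The spherical mean of $|x-z|$ is $r+|z|^2/(3r)$ for $r\ge|z|$, and $|z|+r^2/(3|z|)$ for
$r<|z|$. Hence
\begin{equation}\label{eq:mean}
 \av{f^+}(r)=\int_{\{|a|>r\}}\frac{(|a|-r)^3}{3r|a|}\,d\nu .
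\end{equation}
With $m_3=\int|a|^3d\nu$, this gives
$\int\partial_rf^+=-8\pi\int_0^\infty r\av{f^+}\,dr=-\frac{2\pi}3m_3$.

Let $\tau$ be $Z$ times the Dirac mass at the origin minus the image of $\nu$ under
$a$, so that $f=|\cdot|*\tau$. The function $u=\frac1{12}|\cdot|^3*\tau$ is $O(r)$ at
infinity, because the mass and the first moments of $\tau$ vanish. We have $\Delta u=f$
and $\Delta^2f=-8\pi\tau$. Integration by parts, with boundary terms of order $r^{-1}$,
gives
\[
 \int|\nabla f|^2=-\int\Delta u\,\Delta f=8\pi\int u\,d\tau
 =\frac{4\pi}3(D_3-Zm_3).
\]
The two formulas yield the value of $\gamma$.

Next, $f_2=(Y-\frac13\tr Q)/r$, where $Y=\frac12\hat x\cdot(Q-\frac13\tr Q)\hat x$ is a
spherical harmonic of degree $2$. Its mean square is
$\av{Y^2}=\frac1{30}\big(\tr Q^2-\frac13(\tr Q)^2\big)$. Therefore
$c_2=\frac19(\tr Q)^2+\av{Y^2}$, $c_1=c_2+6\av{Y^2}$, and
\[
 2c_2-c_1=\frac16\big((\tr Q)^2-\tr Q^2\big)
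 =\frac13\sum_{i<j}\big(Q_{ii}Q_{jj}-Q_{ij}^2\big).
\]
Now $Z(Q_{ii}Q_{jj}-Q_{ij}^2)$ is the Gram determinant, in $L^2(\nu)$, of the constant
$1$ and the components $i$ and $j$ of $a$. By the Cauchy--Binet formula it equals
$\frac16\iiint(2A_{ij})^2\,d\nu\,d\nu\,d\nu$, where $A_{ij}$ is the area of the
projection of the triangle on the corresponding coordinate plane. The sum over the
three planes is $4\Sigma$.
\end{proof}

\end{document}
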